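\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\kk}{\Bbbk}
\newcommand{\la}{\lambda}
\newcommand{\SN}{\mathfrak{S}_n}
\newcommand{\BN}{\mathfrak{B}_n}
\newcommand{\hP}{\widehat{\Phi}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}

\title{{\bf On the dictionary between braids and infinitesimal braids}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent {\bf Abstract.} A Drinfeld associator turns a representation $\rho$
of the algebra of infinitesimal braids into a representation $R$ of the braid
group over a field of Laurent series. Marin proved that this construction
preserves indecomposability, irreducibility and absolute irreducibility, and
that it acts on intertwiners by extension of scalars. We give a short proof,
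based on one observation: after extension of scalars, $R$ and $\rho$ generate
the same algebra of matrices. We also show that indecomposability is preserved
over the field of Laurent series, and not only over the ring of power series.

\bigskip

\noindent {\bf Table of contents.} \\
{\bf 1\ \ \ Introduction \hfill \pageref{sintro}} \\
{\bf 2\ \ \ Preliminaries \hfill \pageref{sprelim}} \\
{\bf 3\ \ \ Representation theory over $\kk[[h]]$ \hfill \pageref{smain}} \\
{\bf A\ \ \ Indecomposability over the quotient field \hfill \pageref{sapp}} \\
{\bf References \hfill \pageref{srefs}}

\section{Introduction}\label{sintro}

\subsection{Overview}

To each Drinfeld associator $\Phi$ corresponds a functor $\hP$, from
representations of the algebra $\BN$ of infinitesimal braids over a field $\kk$
to representations of the braid group $B_n$ over $\kk[[h]]$. The main theorem
of Marin's paper \cite[theorem 1]{MARIN} is a dictionary for this functor. It
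reduces the following questions about $\hP(\rho)$ to the same questions about
$\rho$:
\begin{enumerate}
\item Computation of direct sums, tensor products and duals.
\item Determination of the intertwiners.
\item Indecomposability, irreducibility and absolute irreducibility.
\end{enumerate}
We prove this theorem in full, for any field of characteristic $0$, any
associator with nonzero parameter, and all the coefficient rings allowed in
\cite{MARIN}. No result of that paper is used.

\subsection{Motivations}

The first item is formal. For the other two, the proof in
\cite[section 3.1]{MARIN} goes through three auxiliary conditions on pairs of
representations and five propositions (numbered 4 to 8). Intertwiners are
handled by a descent on powers of $h$, indecomposability by a non-commutative
Hensel lemma, irreducibility by reduction of lattices, and absolute
irreducibility by lifting a basis of the full matrix algebra.

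The last of these arguments, in the form of Nakayama's lemma, gives the
shortest proof we know of for a part of the dictionary. In
\cite[proposition 2.1]{KRAMMER}, Marin uses it with Burnside's theorem to show
that the monodromy of an irreducible complex representation of a holonomy Lie
algebra is absolutely irreducible. Marin and Wagner \cite[section 4]{MW} use it
to map the group algebra of the pure braid group onto the Links--Gould algebra.
A version for Lie algebras is in \cite[section 5.6]{MARIN}. For a complex
parameter $h$, a related criterion of generic irreducibility was proved by
Millson and Toledano Laredo \cite{MTL}.

We borrow this lifting argument, as well as Marin's element
$(\sigma_1^2-1)/2\la h$. Our contribution is to apply them at the very
beginning, to an \emph{arbitrary} representation, and to notice that most of
the remaining work then disappears.

\subsection{Outline of the results}

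Part 2 recalls the construction of $R=\hP(\rho)$. Part 3 contains the whole
proof. Writing $K$ for the field of coefficients of $R$, we show that
$$
R(KB_n)=\rho(\BN)\otimes K .
$$
This equality settles absolute irreducibility. Applied to graphs of linear
maps, it gives the intertwiners, and indecomposability follows by taking the
trace of a projector. Irreducibility is a shortened form of the reduction in
\cite[proposition 7]{MARIN}. The auxiliary conditions, the descent and the
Hensel lemma are no longer needed. The only lifting tool left, used twice, is
that a determinant with nonzero constant term is nonzero.

\subsection{Beyond}

The displayed equality holds, with the same proof, for any pair of
representations satisfying conditions (i) and (ii) of
\cite[section 3.1.2]{MARIN}. In appendix A we strengthen the theorem by showing
that $R$ stays indecomposable over $K$ when $\rho$ is indecomposable. The
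approximation theorem in the first appendix of \cite{MARIN} is an independent
matter, which we do not discuss.

\bigskip

\noindent {\bf General notations.} We fix $n\geq 2$ and a field $\kk$ of
characteristic $0$. Algebras have a unit, representations are nonzero and of
finite dimension, and unlabelled tensor products are over $\kk$. We let $K$ be
a field with $\kk(h)\subset K\subset\kk((h))$, and $A=K\cap\kk[[h]]$. The
discrete valuation subrings of \cite{MARIN} all have this form, the main one
being $A=\kk[[h]]$. For a finite-dimensional $\kk$-vector space $X$ we write
$X_A=X\otimes A$ and $X_K=X\otimes K$, so that $X_A=X_K\cap X[[h]]$. The
constant term of $x\in X_A$ is denoted by $\bar{x}\in X$.

\section{Preliminaries}\label{sprelim}

\subsection{Braids and infinitesimal braids}

Let $\sigma_1,\dots,\sigma_{n-1}$ be the Artin generators of $B_n$, and
$s_i=(i\ \, i\!+\!1)\in\SN$. The Lie algebra $\mathcal{T}_n$ has generators
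$t_{ij}=t_{ji}$ for $1\leq i\neq j\leq n$, and relations
$[t_{ij},t_{kl}]=0$ and $[t_{ij},t_{ik}+t_{kj}]=0$ for distinct indices. We let
$\BN=\kk\SN\ltimes\mathsf{U}\mathcal{T}_n$, where
$s\,t_{ij}\,s^{-1}=t_{s(i)s(j)}$ for $s\in\SN$. This last relation shows that
$s_1$ commutes with $t_{12}$, and that $s_1,\dots,s_{n-1},t_{12}$ generate the
algebra $\BN$. We put $Y_i=\sum_{j<i}t_{ji}$, so that $Y_1=0$.

Tensor products and duals of representations of $\BN$ are defined by the usual
rules: the rules for groups apply to $\SN$, and those for Lie algebras to
$\mathcal{T}_n$.

\subsection{Associators}

Fix $\la\in\kk^{\times}$ and an associator $\Phi$ with parameter $\la$. Thus
$\Phi(x,y)$ is the exponential of a Lie series over $\kk$, it satisfies
$\Phi(y,x)=\Phi(x,y)^{-1}$, and it solves the hexagon and pentagon equations of
\cite[\S 5]{DRIN} with $\mu=2\la$. These two equations only serve to make the
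following definition possible.

Let $\rho:\BN\to\End(V)$ be a representation over $\kk$. By
\cite[\S 5]{DRIN}, the formula
\begin{equation}\label{defR}
R(\sigma_i)=\Phi(ht_{i,i+1},hY_i)\; s_i\, e^{\la h t_{i,i+1}}\;
\Phi(hY_i,ht_{i,i+1}),
\end{equation}
in which elements of $\BN$ act through $\rho$, defines a representation
$R=\hP(\rho)$ of $B_n$ on $V[[h]]$. As in \cite{MARIN}, we take $A$ large
enough for these representations to have their matrix entries in $A$. This is
no condition when $A=\kk[[h]]$. We call $R$ \emph{indecomposable over $A$} if
$V_A$ is not the direct sum of two nonzero invariant submodules. Irreducibility
and absolute irreducibility refer to $V_K$.

Let $E=\rho(\BN)\subset\End(V)$. Three facts can be read from (\ref{defR}):
\begin{equation}\label{facts}
R(B_n)\subset E_A,\qquad
\overline{R(\sigma_i)}=\rho(s_i),\qquad
R(\sigma_1^2)=e^{2\la h\rho(t_{12})}.
\end{equation}
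For the first one, each factor in (\ref{defR}) and its inverse lie in
$E[[h]]$. Moreover $E[[h]]\cap\End(V)_A=E_A$, as one sees by extending a basis
of $E$ to a basis of $\End(V)$. The second one is clear. For the third one,
$Y_1=0$, so the outer factors of $R(\sigma_1)$ are mutually inverse series in
$ht_{12}$ alone. They commute with the middle factors, hence
$R(\sigma_1)=\rho(s_1)e^{\la h\rho(t_{12})}$.

\section{Representation theory over $\kk[[h]]$}\label{smain}

\subsection{Lifting properties}

We need the most elementary case of Nakayama's lemma.

\begin{lemma}\label{lift}
Let $X$ be a finite-dimensional $\kk$-vector space and $W$ a $K$-subspace of
$X_K$. If every element of $X$ is the constant term of an element of
$W\cap X_A$, then $W=X_K$.
\end{lemma}
\begin{proof}
Lift a basis of $X$ to $W\cap X_A$. The determinant of the lifted family in
this basis has constant term $1$, so the family is a basis of $X_K$.
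\end{proof}

\begin{prop}\label{image}
Let $\rho$ be any representation of $\BN$, $E=\rho(\BN)$ and $R=\hP(\rho)$.
Then $R(KB_n)=E_K$. In particular, $R$ and $\rho$ have the same invariant
$K$-subspaces in $V_K$.
\end{prop}
\begin{proof}
By (\ref{facts}), $W=R(KB_n)$ is contained in $E_K$, and $W\cap E_A$ contains
the elements
$$
R(\sigma_1),\ \dots,\ R(\sigma_{n-1}),\ \ \frac{R(\sigma_1^2)-1}{2\la h},
$$
with constant terms $\rho(s_1),\dots,\rho(s_{n-1}),\rho(t_{12})$. These
generate the algebra $E$. Since $x\mapsto\bar{x}$ is a morphism of
$\kk$-algebras from $W\cap E_A$ to $E$, it is onto. Apply lemma \ref{lift} with
$X=E$.
\end{proof}

\subsection{Representations of $B_n$}

\begin{theo}[Marin]\label{main}
Let $\Phi$ be an associator over $\kk$ with parameter $\la\neq0$.
\begin{enumerate}
\item The functor $\hP$ commutes with direct sums, tensor products and duals.
\item For all representations $\rho_1,\rho_2$ of $\BN$, and for $\Lambda=A$ or
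$\Lambda=K$,
$$
\Hom_{\Lambda B_n}(\hP(\rho_1),\hP(\rho_2))
=\Hom_{\BN}(\rho_1,\rho_2)\otimes\Lambda .
$$
\item A representation $\rho$ of $\BN$ is indecomposable (resp. irreducible,
absolutely irreducible) if and only if $\hP(\rho)$ is indecomposable over $A$
(resp. irreducible, absolutely irreducible).
\end{enumerate}
\end{theo}

\begin{proof}
\emph{Sums, tensor products and duals.} Direct sums are clear from
(\ref{defR}). Each factor of (\ref{defR}) is either a permutation or of the
form $e^x$, with $x$ a Lie series in the $ht_{ij}$. Such an $x$ acts as
$x\otimes1+1\otimes x$ on a tensor product and as $-{}^tx$ on a dual. Hence
every factor $g$ acts as $g\otimes g$ and as ${}^tg^{-1}$ respectively, and so
does the product of the factors.

\medskip

\emph{Intertwiners.} Let $V_i$ be the space of $\rho_i$, and
$f\in\Hom_{\kk}(V_1,V_2)\otimes\Lambda$. Then $f$ intertwines $\hP(\rho_1)$ and
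$\hP(\rho_2)$ if and only if its graph in $(V_1\oplus V_2)_K$ is invariant
under $\hP(\rho_1\oplus\rho_2)$. By proposition \ref{image}, this means that
the graph is invariant under $\rho_1\oplus\rho_2$, that is,
$f\rho_1(b)=\rho_2(b)f$ for all $b\in\BN$. These linear equations have their
coefficients in $\kk$. Expanding $f$ on a $\kk$-basis of $\Lambda$, we see that
their solutions form $\Hom_{\BN}(\rho_1,\rho_2)\otimes\Lambda$.

\medskip

From now on $\rho$ acts on $V$, $E=\rho(\BN)$ and $R=\hP(\rho)$.

\medskip

\emph{Indecomposability.} A decomposition of $V$ gives one of $V_A$.
Conversely, a decomposition of $V_A$ gives a projector $p$ commuting with $R$,
whose trace is an integer strictly between $0$ and $\dim V$. By 2, $\bar{p}$ is
a projector commuting with $\rho$. It has the same trace, so it is neither $0$
nor $1$, and $\rho$ is decomposable.

\medskip

\emph{Irreducibility.} If $U\subset V$ is invariant under $\rho$, then $U_K$ is
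invariant under $R$. So $\rho$ is irreducible if $R$ is. Conversely, let $\rho$
be irreducible and let $W\neq0$ be a $K$-subspace of $V_K$ invariant under $R$.
After multiplication by a power of $h$, a nonzero vector of $W$ becomes a
vector $w\in V_A$ with $\bar{w}\neq0$. By proposition \ref{image} we have
$Ew\subset W\cap V_A$, and the constant terms of these vectors fill
$E\bar{w}=V$. Lemma \ref{lift} gives $W=V_K$.

\medskip

\emph{Absolute irreducibility.} A finite-dimensional representation of an
algebra over a field is absolutely irreducible if and only if its image is the
full matrix algebra (Burnside, see \cite[(7.5)]{LAM}). Now $E=\End(V)$ if and
only if $E_K=\End_K(V_K)$, and $E_K=R(KB_n)$ by proposition \ref{image}.
\end{proof}

\section*{Appendix A: Indecomposability over the quotient field}\label{sapp}

This appendix is not needed for theorem \ref{main}. In
\cite[section 3.1.3]{MARIN}, indecomposability is considered over $A$ because
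of a remark asserting that $R$ decomposes over $K$ whenever an indecomposable
$\rho$ has a nonzero non-invertible endomorphism $u$. That remark takes
$h\pm u$ to be non-invertible. However $u$ is nilpotent, so these elements are
invertible over $K$, and the restriction to $A$ can be removed.

\begin{prop}
A representation $\rho$ of $\BN$ is indecomposable if and only if $\hP(\rho)$
is indecomposable over $K$.
\end{prop}
\begin{proof}
A decomposition of $V$ gives one of $V_K$. Conversely, let $\rho$ be
indecomposable and $C=\End_{\BN}(V)$. By Fitting's lemma \cite[(19.17)]{LAM},
$C$ has a nilpotent ideal $J$ such that $D=C/J$ is a division algebra. The ring
$C_K/J_K=D_K\subset D((h))$ has no zero divisors, because the lowest
coefficient of a product is the product of the lowest coefficients.

Let $p$ be a projector of $V_K$ commuting with $\hP(\rho)$. By theorem
\ref{main}, $p\in C_K$. Since $p(1-p)=0$, one of the idempotents $p$ and $1-p$
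lies in the nilpotent ideal $J_K$, and is therefore zero.
\end{proof}

\end{document}
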